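\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{Whitham Deformations of the $N=1^*$ Theory\\ at Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Whitham deformation of the Dijkgraaf-Vafa curve of the $N=1^*$ theory for a real polynomial potential of any degree $p$ and any number $n$ of real cuts. The curve has genus $n$. We show that its Whitham equations are strictly hyperbolic and genuinely nonlinear, and we determine all degenerations of the stable hodograph solution. A configuration of $n$ cuts with singular points of orders $k_1,k_2,\dots$ occurs if and only if $n+\sum k_i\le p/2$, whatever the positions of the cuts and of the points. For arbitrary real filling fractions the sharp bound is $n\le p-1$. These results follow from an oscillation theorem. We prove it by realizing the eigenvalue interaction as electrostatics in a layered medium whose permittivities are the triangular numbers.
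\end{abstract}

\section{Introduction}

The Dijkgraaf-Vafa (DV) correspondence computes effective superpotentials of $N=1$ gauge theories from planar matrix integrals \cite{DV}. For the $N=1^*$ theory with a tree-level potential $V$ it gives
\begin{equation}
W_{\rm eff}=\sum_\alpha\Big(N_\alpha\frac{\p{\cal F}_0}{\p a_\alpha}-2\pi i\,\tau_{\rm bare}\,a_\alpha\Big).
\end{equation}
Here $a_\alpha$ are the 't~Hooft couplings of the cuts, with sum $a$, and ${\cal F}_0$ is the planar free energy of
\begin{equation}
Z=\int d\Phi\;\frac{e^{-{\rm tr}\,V(\Phi)/g_s}}{\det([\Phi,\cdot\,]+i)},\qquad V(x)=\sum_{M=1}^p t_Mx^M. \label{Z}
\end{equation}
The solution with one cut lives on an elliptic curve \cite{Hoppe,KKN,DV,DHKS}. Aoyama and Masuda \cite{AM} deformed the period $\tau$ of this curve by a Whitham equation of the form
\begin{equation}
\frac{\p\tau}{\p T_M}=s_M(\tau)\frac{\p\tau}{\p a}, \label{AM}
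\end{equation}
and expanded its hodograph solution in a formal series. They found several differentials which give the same ${\cal F}_0(a)$ but different flows, and they related the flow parameters to the couplings of (\ref{Z}). They expected the flows to produce many kinds of degenerate curves, and they proposed the extension to several cuts as a problem.

\medskip
The curve for $n$ cuts was constructed by Petrini, Tomasiello and Zaffaroni \cite{PTZ} and by Hollowood \cite{Hol}. It has genus $n$, and it fits in Krichever's general theory of Whitham hierarchies \cite{Kri}. Recently Melin \cite{Mel} solved a Gaussian model with cuts on several parallel lines. In these works the pattern of cuts is an input. The Riemann-Roch theorem gives $n\le p-1$ only if the point at infinity is not a Weierstrass point, and exceptional vacua of higher genus do exist in the gauge theory \cite{Hol}.

For the ordinary one-matrix model much more is known. Its Whitham flows, singular points and phase transitions are treated in \cite{CM,DKM,KM,AMM,MOR}, and generic regularity holds even for non-analytic potentials \cite{CF}. The bound on the number of cuts is elementary there, because the square of the eigenvalue density is a polynomial on the cuts. For (\ref{Z}) the eigenvalue coordinate is multivalued on the curve, and that argument is not available. We know of no earlier bound on the genus of its real solutions in terms of $p$, and of no classification of their degenerations.

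\medskip
In this paper we settle these questions for real couplings and real cuts. We prove the following.
\begin{itemize}
\item[(I)] For every $n$ the endpoints $e_1<\dots<e_{2n}$ of the cuts obey
\begin{equation}
\frac{\p e_j}{\p t_M}=s_M^j(e)\frac{\p e_j}{\p a}. \label{intro}
\end{equation}
The system with $M=1$ is strictly hyperbolic and genuinely nonlinear for all $e$.
\item[(II)] Every real solution of the saddle point equation has $n\le p-1$. Every set of $n$ cuts occurs with $p=n+1$. The point at infinity is never a Weierstrass point.
\item[(III)] Let $p$ be even and $t_p>0$. A configuration of $n$ cuts with singular points of orders $k_i$ occurs for the minimum of the planar action of some such potential if and only if
\begin{equation}
n+\sum_i k_i\le\frac p2. \label{sum}
\end{equation}
Each type of configuration fills one connected stratum of the parameter space, of explicit codimension. For every $V$ the minimum is regular and obeys (\ref{intro}) for all $a>0$ outside a closed countable set.
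\item[(IV)] For even potentials with one cut, the function ${\cal F}_0(a)$ determines $V$.
\end{itemize}
The orders $k_i$ are defined in Section 6. We differentiate at fixed eigenvalue coordinate, whereas \cite{AM} keeps the algebraic coordinate of a chosen cubic fixed. With our choice the times are exactly the couplings in (\ref{Z}).

All four statements come from one inequality, (\ref{fund}) below, which we prove by extending the problem to a half plane. That such an extension exists for a large class of kernels is known from Krein's theory of strings, see Kwa\'snicki and Mucha \cite{KMu}. Counting nodal domains of an extension is the method used for eigenfunctions in \cite{FL,KMu}. What we add is the explicit extension for (\ref{Z}), and a count for solutions of polynomial growth which includes the multiplicities at the endpoints.

\medskip
Section 2 fixes the notation and recalls the curve. Section 3 proves the fundamental inequality. Sections 4 and 5 treat the Whitham equations and their hodograph solution, and give (I) and (II). Section 6 proves (III). Section 7 contains examples and the proof of (IV). Appendices A and B supply the analytic facts used in the text, and Appendix C compares our formulae with the one-matrix model.

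\section{The curve}

In terms of an eigenvalue density $\rho$ of total mass $a$, the planar action of (\ref{Z}) is
\begin{equation}
I[\rho]=\int V\rho+\frac12\iint K(x-x')\rho(x)\rho(x'),\qquad K(x)=\log\Big(1+\frac1{x^2}\Big), \label{I}
\end{equation}
and ${\cal F}_0=-I$ at a saddle point. The kernel is a positive superposition of Gaussians, $K(x)=\int_0^\infty e^{-ux^2}(1-e^{-u})\,du/u$. Hence
\begin{equation}
\iint K\rho\rho>0 \label{pos}
\end{equation}
for every non-zero finite signed measure for which the integral converges absolutely.

Let $E$ be the union of the cuts $E_\alpha=[e_{2\alpha-1},e_{2\alpha}]$, $\alpha=1,\dots,n$. The components of $\R\setminus E$, including the two unbounded ones, are called gaps. We call a density on $E$ \emph{admissible} if on each cut
\begin{equation}
\rho(x)=\frac{h_\alpha(x)}{\sqrt{(x-e_{2\alpha-1})(e_{2\alpha}-x)}},
\end{equation}
with $h_\alpha$ real analytic on the closed cut. No sign is imposed. If $f$ is a real polynomial on each cut, the linear problem
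\begin{equation}
f+K*\rho=0\quad\text{on }E \label{lin}
\end{equation}
has exactly one admissible solution $\rho[f]$. It is linear in $f$, and $h_\alpha$ is jointly analytic in $x$ and $e$. With $\eps_j=(-1)^j$ we expand it at $e_j$ as
\begin{equation}
\rho[f]=\sum_{k\ge0}b_{j,k}[f]\,r^{k-1/2},\qquad r=\eps_j(e_j-x)>0,\qquad b_j\equiv b_{j,0}. \label{edge}
\end{equation}
At any $e$ where $b_j[f]=0$, the solution is stationary with respect to that endpoint:
\begin{equation}
\frac{\p\rho[f]}{\p e_j}=0,\qquad \frac{\p b_{i,k}[f]}{\p e_j}=-\delta_{ij}\,\eps_j\Big(k+\frac12\Big)b_{j,k+1}[f]. \label{stat}
\end{equation}
These facts are proved in Appendix A.

A \emph{real solution} of the saddle point equation is an admissible $\rho$ which vanishes at all endpoints and makes $V+K*\rho$ constant on each cut. Equivalently $\rho=\rho[f]$, where
\begin{equation}
f=V+t_0-\delta_\alpha\ \text{ on }E_\alpha,\qquad b_j[f]=0\quad(j=1,\dots,2n), \label{saddle}
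\end{equation}
with constants $t_0$ and $\delta_\alpha$, $\delta_1=0$.

We recall the curve from \cite{PTZ,Hol}. Slit the $\lambda$-plane along $E\pm i/2$, glue each bank of an upper slit to the opposite bank of the slit below it, and add $\infty$. The result is a compact Riemann surface $\Sigma$ of genus $n$. The differential $d\lambda$ has a double pole at $\infty$ and simple zeros at the $2n$ tips. Put $\omega(\lambda)=\int\rho(x)\,dx/(\lambda-x)$ and
\begin{equation}
G(\lambda)=U(\lambda)+i\big[\omega(\lambda+\tfrac i2)-\omega(\lambda-\tfrac i2)\big],\qquad
V'(\lambda)=-i\big[U(\lambda+\tfrac i2)-U(\lambda-\tfrac i2)\big], \label{G}
\end{equation}
where $U$ is a real polynomial of degree $p$. Inside the cuts
\begin{equation}
G(x+\tfrac i2\pm i0)-G(x-\tfrac i2\mp i0)=i\,(V+K*\rho)'(x). \label{glue}
\end{equation}
So for a real solution $G$ is a meromorphic function on $\Sigma$ whose only pole is at $\infty$, of order $p$. The DV differential is $G\,d\lambda$.

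\section{The layered extension and the fundamental inequality}

Fix $E$ and a real polynomial $Q\ne0$. In this section $p\ge0$ is its degree and $c$ its leading coefficient. Put $\rho=\rho[Q]$ and $\varphi=Q+K*\rho$. We combine the effective potential and the density in one function,
\begin{equation}
\psi[Q]=\begin{cases}\varphi&\text{in the gaps},\\ -2\pi\rho&\text{inside the cuts}.\end{cases}
\end{equation}
Away from the endpoints $\psi[Q]$ is analytic, and we let $\mu(x)$ be its order of vanishing at $x$. At an endpoint we let $\mu(e_j)$ be the least $k$ with $b_{j,k}[Q]\neq0$. A point with $\mu\ge1$ is called a zero of multiplicity $\mu$. The fundamental inequality is
\begin{equation}
\boxed{\ \sum_{x\in\R}\mu(x)\le\deg Q.\ } \label{fund}
\end{equation}
Moreover $\psi[Q]$ changes sign at $x$ exactly when $\mu(x)$ is odd. Thus $\psi[Q]$ behaves like a polynomial of degree $p$, for every choice of the cuts. The proof takes four steps.

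\subsection{The extension}

The operator $P\mapsto 2P(x)-P(x+i)-P(x-i)=P''-\frac1{12}P''''+\cdots$ lowers the degree by two. So there is a real polynomial $P=c\,x^{p+2}/[(p+1)(p+2)]+\cdots$ which it maps to $Q$. Define
\begin{equation}
H(x,y)={\rm Re}\,P(x+iy)-L(x,y),\qquad L(x,y)=\int\log|x+iy-x'|\,\rho(x')\,dx'.
\end{equation}
This function is continuous, even in $y$, and harmonic off $E$. Divide the upper half plane into the layers $m/2\le y\le(m+1)/2$, $m=0,1,\dots$, and on the $m$-th layer put
\begin{equation}
w(x,y)=\frac{(m+2)H(x,y)-(m+1)H(x,y+1)-H(x,m+1-y)}{\sigma_m},\qquad \sigma_m=\binom{m+2}2. \label{w}
\end{equation}
Inside each layer $w$ is harmonic. On the interface $y=(m+1)/2$ the formulae for the layers $m$ and $m+1$ both give
\begin{equation}
w=\frac{2\,[H(x,y)-H(x,y+1)]}{m+2},\qquad \sigma\,\p_yw=(m+3)H_y(x,y)-(m+1)H_y(x,y+1), \label{flux}
\end{equation}
where $\sigma$ is $\sigma_m$ below and $\sigma_{m+1}$ above. So $w$ is an electrostatic potential in a medium with permittivities $1,3,6,10,\dots$.

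In the lowest layer $w=2H(x,y)-H(x,1+y)-H(x,1-y)$. Therefore
\begin{equation}
w(x,0)=\varphi(x),\qquad \p_yw(x,0+)=-2\pi\rho(x). \label{bc}
\end{equation}
Thus $w$ vanishes on the cuts, and it continues as an even harmonic function across the gaps.

\subsection{Behaviour near the real axis}

Let $\lambda=x+iy$, and let $(r,\theta)$ be polar coordinates around a real point $x_0$ with $\mu(x_0)=\mu$.

If $x_0$ is in a gap, $w$ is the real part of the Taylor series of $\varphi$. Its leading term is proportional to $r^\mu\cos\mu\theta$.

If $x_0$ is inside a cut, odd reflection shows that $w$ is the imaginary part of a real power series in $\lambda-x_0$. By (\ref{bc}) its leading term is proportional to $r^{\mu+1}\sin(\mu+1)\theta$.

If $x_0=e_j$ is a right endpoint, use the variable $\zeta=(\lambda-e_j)^{1/2}$. Reflect evenly in the real $\zeta$-axis and oddly in the imaginary one. This gives a bounded harmonic function on a punctured disc, so
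\begin{equation}
w=\sum_{k\ge0}\beta_k\,r^{k+1/2}\cos\big(k+\tfrac12\big)\theta,\qquad \beta_k=(-1)^{k+1}\frac{4\pi}{2k+1}\,b_{j,k}. \label{beta}
\end{equation}
The value of $\beta_k$ follows from (\ref{bc}) at $\theta=\pi$. For a left endpoint replace $\theta$ by $\pi-\theta$.

In each case $\mu$ is finite. Otherwise $w$ would vanish in the lowest layer and $\varphi$ on $\R$, although $\varphi-Q\to0$ at infinity. The rule on the sign of $\psi[Q]$ is clear away from the endpoints, and at an endpoint it follows from (\ref{beta}). Finally, in each case the angular factor of the leading term changes sign $\mu$ times in $0<\theta<\pi$. Hence there are $\mu+1$ short straight segments, leaving $x_0$ into the upper half plane, on which $w$ is alternately positive and negative.

\subsection{Behaviour far from the cuts}

Write $w=w_P+w_L$ according to the two terms of $H$. On each layer $w_P$ is a polynomial in $x$ and $y$. The function $\p_x^p\,{\rm Re}\,P$ equals $-p!\,c\,y^2/2$ plus a function of $x$ alone. The combination (\ref{w}) annihilates functions of $x$ and maps $-y^2/2$ to $1$. So $\p_x^pw_P=p!\,c$ everywhere. For the other term
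\[
\sigma_mw_L=(m+1)\,[L(x,y+1)-L(x,y)]+[L(x,m+1-y)-L(x,y)].
\]
Since $y\le m+1-y\le y+1$ and $(m+2)/\sigma_m\le2$, the mean value theorem gives
\begin{equation}
|\p_x^lw_L(x,y)|\le\frac{2\,l!\,\|\rho\|_1}{{\rm dist}(x+iy,E)^{l+1}},\qquad l=0,1,\dots.
\end{equation}
Fix $Y$ with $2\|\rho\|_1<|c|\,Y^{p+1}$. Then $\p_x^pw(x,Y)$ never vanishes, and Rolle's theorem shows that
\begin{equation}
w(\cdot,Y)\ \text{has at most $p$ real zeros}. \label{top}
\end{equation}
Also $w/(cx^p)\to1$ as $|x|\to\infty$, uniformly for $0\le y\le Y$.

\subsection{Counting}

Let $\Pi$ be the open strip $0<y<Y$, and let $\Omega$ be a component of $\{w\ne0\}$ in $\Pi$, say with $w>0$. We claim that $\Omega$ reaches the top of the strip: it contains a half disc around a point $(X,Y)$ with $w(X,Y)>0$.

If $\Omega$ is unbounded it contains one of the two far ends of the strip, where $w$ has no zeros, and the claim holds. Suppose that $\Omega$ is bounded and the claim fails. Then $w=0$ on $\p\Omega$ except possibly in the gaps. The positive maximum of $w$ on $\overline\Omega$ is therefore attained in $\Omega$ or in a gap.

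At a maximum point inside a layer, $w$ is locally constant. The same holds at a maximum point in a gap, by even reflection. At a maximum point on an interface we have $\p_yw\ge0$ from below and $\p_yw\le0$ from above. By (\ref{flux}) both derivatives vanish, and Hopf's lemma makes $w$ locally constant on both sides. So the set of maximum points in $\Omega$ is non-empty, open and closed, and $w$ is a positive constant on $\Omega$. This is impossible, because $\p\Omega$ meets $\Pi$ and $w=0$ there. The claim is proved.

Now take finitely many zeros, of total multiplicity $d\ge1$. Order the segments of Subsection 3.2 from left to right. Their signs change at least $d$ times, so we can select $d+1$ of them with alternating signs. By the claim, an initial piece of each extends to a simple polygonal arc in $\Pi$ which ends at a point $(X_l,Y)$, $l=0,\dots,d$, and on which $w$ keeps its sign up to and including that point.

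Each arc divides $\Pi$ into a left and a right part. The next arc starts into the right part, and it stays there because $w$ has the opposite sign on it. Hence $X_0<X_1<\dots<X_d$, and $w(\cdot,Y)$ changes sign at least $d$ times. By (\ref{top}) we have $d\le p$. This proves (\ref{fund}).

\medskip
We shall mostly use (\ref{fund}) in the following form. Let $D$ be a finite set of real points with multiplicities adding up to $d$. That $\psi[Q]$ vanish on $D$ with at least these multiplicities amounts to $d$ linear conditions on $Q$. No non-zero polynomial of degree less than $d$ satisfies them. This has two consequences.
\begin{itemize}
\item[i)] The conditions are independent on the polynomials of degree $\le p$, for every $p\ge d-1$.
\item[ii)] Exactly one monic polynomial $Q_D$ of degree $d$ satisfies them. The zeros of $\psi[Q_D]$ are exactly $D$, and $\psi[Q_D]$ is positive to the right of all of them.
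\end{itemize}
For empty $D$ this says that $\psi[1]>0$ and $b_j[1]<0$.

\section{The Whitham deformation}

Since $b_j[1]\neq0$, we can define the speeds
\begin{equation}
v_M^j(e)=\frac{b_j[x^M]}{b_j[1]},\qquad M=0,1,2,\dots. \label{v}
\end{equation}
They are analytic on the whole domain $e_1<\dots<e_{2n}$. They are ratios of differentials at the zeros of $d\lambda$, as in \cite{Kri}. We consider the flows
\begin{equation}
\frac{\p e_j}{\p t_M}=v_M^j(e)\,\frac{\p e_j}{\p t_0}. \label{dual}
\end{equation}
The variable $t_0$ is conjugate to $a$, so this is the analogue of the dual Whitham equation of \cite{AM}.

The flows commute. To see this, apply (\ref{stat}) to $f=x^M-\gamma$, where $\gamma$ is the value of $v_M^i$ at the point considered. For $i\ne j$ it gives $\p_{e_i}b_j[x^M]=v_M^i\,\p_{e_i}b_j[1]$, and so
\begin{equation}
\frac{\p v_M^j}{\p e_i}=\frac{\p_{e_i}b_j[1]}{b_j[1]}\,(v_M^i-v_M^j).
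\end{equation}
The coefficient does not depend on $M$, which is Tsarev's condition for commutativity \cite{Tsa}.

The inequality (\ref{fund}) gives information which this formal structure does not. For any $j_1<\dots<j_l$ we have
\begin{equation}
\det\big(v_M^{j_i}\big)_{i=1,\dots,l;\ M=0,\dots,l-1}>0. \label{det}
\end{equation}
This is trivial for $l=1$. For $l>1$ let $D$ consist of the simple zeros $e_{j_1},\dots,e_{j_{l-1}}$. A column operation replaces $x^{l-1}$ by $Q_D$ in the last column, which then has the single non-zero entry $b_{j_l}[Q_D]/b_{j_l}[1]$. This is the limit of $\psi[Q_D]/\psi[1]$ at $e_{j_l}$, and it is positive by ii). Induction gives (\ref{det}).

The case $l=2$ is strict hyperbolicity, and we also have genuine nonlinearity:
\begin{equation}
v_1^1<v_1^2<\dots<v_1^{2n},\qquad \frac{\p v_1^j}{\p e_j}>0. \label{hyp}
\end{equation}
For the second inequality let $D$ be the simple zero $e_j$, so that $Q_D=x-v_1^j$. By (\ref{stat})
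\begin{equation}
\frac{\p v_1^j}{\p e_j}=-\frac{\eps_j}2\,\frac{b_{j,1}[Q_D]}{b_j[1]}. \label{gnl}
\end{equation}
By (\ref{edge}) this is half the slope of $\psi[Q_D]/\psi[1]$ at $e_j$, taken from inside the cut. The slope is non-zero because the zero is simple, and it is positive because the ratio is positive to the right and negative to the left. For the Whitham equations of the KdV equation the analogue of (\ref{hyp}) is due to Levermore \cite{Lev}.

\section{The hodograph solution}

The endpoint conditions (\ref{saddle}) are hodograph equations for (\ref{dual}). With $1_\alpha$ the indicator function of $E_\alpha$, they read
\begin{equation}
t_0+\sum_{M=1}^pt_M\,v_M^j(e)=\sum_\alpha\delta_\alpha\frac{b_j[1_\alpha]}{b_j[1]},\qquad j=1,\dots,2n.
\end{equation}
By (\ref{stat}) the Jacobian of the functions $b_j[f]$ with respect to $e$ is diagonal at a solution, with entries $-\eps_jb_{j,1}[f]/2$. Suppose that these are non-zero, so that $\rho$ vanishes as a square root at every endpoint. The implicit function theorem then makes $e$ an analytic function of the $\delta_\alpha$ and of any finite set of times. In particular the hodograph series converges. At fixed $\delta_\alpha$
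\begin{equation}
\frac{\p e_j}{\p t_M}=2\eps_j\frac{b_j[x^M]}{b_{j,1}[f]},\qquad \frac{\p\rho}{\p t_M}=\rho[x^M],\qquad M=0,1,\dots, \label{flow}
\end{equation}
and (\ref{dual}) follows. For the logarithmic kernel, the second formula with $M=0$ corresponds to a result of Buyarov and Rakhmanov \cite{BR}.

Put $\kappa_M=\int\rho[x^M]$. Then $\p a/\p t_M=\kappa_M$, and $\kappa_0<0$ because $\rho[1]<0$. So we may use $a$ in place of $t_0$, and the chain rule gives (\ref{intro}) with
\begin{equation}
s_M^j=\kappa_0\,v_M^j-\kappa_M.
\end{equation}
The $s_1^j$ are pairwise distinct by (\ref{hyp}). Applying (\ref{stat}) to $x-v_1^j$ gives $\p_{e_j}\kappa_1=v_1^j\,\p_{e_j}\kappa_0$, and hence $\p_{e_j}s_1^j=\kappa_0\,\p_{e_j}v_1^j\neq0$. This proves (I). For one symmetric cut and even $M$, the period $\tau$ is a function of $e_2=-e_1$, and (\ref{intro}) takes the form (\ref{AM}).

\medskip
We turn to (II). Let $\rho$ be a real solution for a potential of degree $p\ge1$. Its derivative $\rho'$ is admissible, and differentiating (\ref{lin}) shows that $\rho'=\rho[V']$. By Rolle's theorem $\rho'$ has a zero inside every cut. So (\ref{fund}) gives
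\begin{equation}
n\le p-1. \label{genus}
\end{equation}

Conversely let $E$ be given. The $n$ conditions $\int_{E_\alpha}\rho[Q]=0$ have a non-zero solution $Q$ of degree at most $n$. For any such solution $\psi[Q]$ has a zero inside each cut. Hence $\deg Q=n$, the solution is unique up to a factor, and $\psi[Q]$ has no other zeros. The primitive of $\rho[Q]$ vanishes in the gaps and is a real solution with $V'=Q$. It has square root behaviour at all endpoints, and it has a constant sign on each cut, alternating from one cut to the next. Thus the endpoints are global coordinates on the set of real solutions with $V'$ monic of degree $n$.

Finally, suppose that $\infty$ were a Weierstrass point. Then $\Sigma$ would carry a non-constant function $G$ whose only pole is at $\infty$, of order at most $n$. The involution $\lambda\mapsto\bar\lambda$ of $\Sigma$ fixes the real axis and the banks of the slits. Taking the real or the imaginary part of $G$ with respect to it, we may assume that $G$ is real there. Define
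\[
-2\pi\rho(x)=G(x+\tfrac i2+i0)-G(x+\tfrac i2-i0),\qquad x\in E.
\]
This is the odd part of $G$ in the local coordinate at each tip, so $\rho$ is admissible and vanishes at the endpoints. By the gluing, the jump across the lower slits is the opposite one. The function $U$ defined by the first equation of (\ref{G}) therefore has no jumps and is bounded near the tips. It is a real polynomial of degree $p$, with $1\le p\le n$. By (\ref{glue}), $\rho$ is a real solution for a potential of this degree, which contradicts (\ref{genus}). This completes the proof of (II).

\section{Degenerations of the curve}

Let $p\ge2$ be even and $t_p>0$. For every $a>0$ the action (\ref{I}) has a unique minimum among positive measures of mass $a$. We call it the \emph{stable} solution. By Appendix B it equals $\rho[Q]$, with $Q=V+t_0$, on a finite set of cuts, and it is characterized by
\begin{equation}
\psi[Q]\ge0\ \text{in the gaps},\qquad \psi[Q]\le0\ \text{inside the cuts}. \label{sign}
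\end{equation}
The polynomial $Q$ determines the solution. As $a$ runs over $(0,\infty)$, $-t_0$ increases continuously over $(\min V,\infty)$. So we use $Q$ as the parameter. It ranges over the open subset of $\R^{p+1}$ where $t_p>0$ and $\min Q<0$.

By (\ref{sign}) and the rule on signs, $\mu$ is odd at the endpoints and even elsewhere. The zeros are therefore of three kinds:
\begin{center}
\begin{tabular}{lll}
position & multiplicity & local behaviour\\ \hline
endpoint $e_j$ & $2k+1$, \ $k\ge0$ & $\rho\sim|x-e_j|^{2k+1/2}$\\
point $z$ inside a cut & $2k$, \ $k\ge1$ & $\rho\sim(x-z)^{2k}$\\
point $z$ in a gap & $2k$, \ $k\ge1$ & $\varphi\sim(x-z)^{2k}$
\end{tabular}
\end{center}
A zero with $k\ge1$ is a \emph{singular point} of order $k$, and a solution without singular points is \emph{regular}. At a singular endpoint the hodograph map degenerates, by (\ref{flow}). The other two kinds are gaps and cuts of zero length. They are the same kinds as in the one-matrix model \cite{KM}.

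A \emph{configuration} $D$ is a set of cuts together with a finite set of zeros as in the table, including all the endpoints. Its total multiplicity is
\begin{equation}
d=2\Big(n+\sum_ik_i\Big).
\end{equation}

\subsection{Which configurations occur}

If $D$ occurs in degree $p$, then $d\le p$ by (\ref{fund}). This is (\ref{sum}).

Conversely let $D$ be any configuration with $d\le p$. By ii), the function $\psi[Q_D]$ has exactly the zeros $D$ and is positive on the far right. It changes sign exactly at the endpoints, so it satisfies (\ref{sign}). Thus $Q_D$ realizes $D$ in degree $d$. Positivity of the density and stability hold automatically.

Let ${\cal N}_D$ be the space of polynomials of degree $\le p$ for which $\psi[Q]$ vanishes on $D$. By i) it has dimension $p+1-d$ and contains a monic polynomial $Q_1$ of degree $p$. For $Q\in{\cal N}_D$ the ratio
\begin{equation}
\chi_Q=\psi[Q]/\psi[Q_D]
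\end{equation}
extends continuously to $\R$; at the endpoints this follows from (\ref{beta}). A polynomial $Q\in{\cal N}_D$ of degree $p$ realizes $D$ exactly when $\chi_Q>0$ everywhere. If $d<p$, then $\chi_{Q_1}\to+\infty$ at both ends, since $p-d$ is even. So $\chi_{Q_1}$ is bounded below, and $Q_D+\epsilon Q_1$ realizes $D$ for small $\epsilon>0$.

This proves that (\ref{sum}) is necessary and sufficient, for arbitrary positions of the cuts and singular points. Since $\chi_Q$ is linear in $Q$, the polynomials which realize $D$ form a convex cone in ${\cal N}_D$. In particular we have found all stable DV differentials on a given curve.

\subsection{The strata}

The \emph{type} $T$ of a configuration is the list of its zeros from left to right, with their kinds and orders but without their positions. For given $p$ there are finitely many types. Let $\nu$ be the number of zeros which are not endpoints. We show that the polynomials of type $T$ form a connected, injectively immersed analytic submanifold of $\R^{p+1}$, with
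\begin{equation}
{\rm codim}=2\sum_ik_i-\nu. \label{codim}
\end{equation}

The positions of the zeros range over an open convex subset of $\R^{2n+\nu}$. By i) the spaces ${\cal N}_D$ form an analytic vector bundle over it. Let $X_T$ be the set of pairs $(D,Q)$ in this bundle such that $Q$ has degree $p$ and realizes $D$.

This set is open. Near each zero, $\psi[Q]$ divided by the prescribed power of the distance depends continuously on $x$, $D$ and $Q$, by Appendix A and (\ref{beta}). Away from the zeros $\psi[Q]$ itself does, and for large $|x|$ it is positive, locally uniformly in $(D,Q)$. The fibres of $X_T$ are non-empty and convex, so $X_T$ is connected. Its dimension is $2n+\nu+p+1-d$, in agreement with (\ref{codim}). The map $(D,Q)\mapsto Q$ is injective because $Q$ determines the solution.

Consider a tangent vector to $X_T$ along which $\delta Q=\eta$ is a constant polynomial. By (\ref{stat}) we have $\delta\psi=\eta\,\psi[1]$ at fixed $x$ away from the endpoints. Differentiating the conditions which define ${\cal N}_D$ gives
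\begin{equation}
\begin{aligned}
\eta\,\psi[1]^{(k)}(z)+\psi[Q]^{(k+1)}(z)\,\delta z&=0, && 0\le k<\mu(z),\\
\eta\,b_{j,k}[1]-\eps_j\big(k+\tfrac12\big)b_{j,k+1}[Q]\,\delta e_j&=0, && 0\le k<\mu(e_j).
\end{aligned} \label{tan}
\end{equation}
If $\eta=0$, the equations with $k=\mu-1$ give $\delta z=0$ and $\delta e_j=0$. So the map is an immersion, and (\ref{codim}) is proved.

The regular types have codimension zero and are therefore open. For a singular type, take the equation (\ref{tan}) with $k=0$ at a singular point. Its second term vanishes and $\psi[1]$ has no zeros, so $\eta=0$. Hence even the map from $X_T$ to $V$, which forgets $t_0$, is an immersion. Its fibres are discrete and so countable.

It follows that for every $V$ the singular values of $a$ form a closed countable set. Outside this set the stable solution is analytic and obeys (\ref{intro}), with a genus which is locally constant and at most $p/2$. This completes the proof of (III).

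\medskip
We note two consequences. By (\ref{codim}) the only strata of codimension one are those with a single double zero in a cut or a gap, while singular endpoints have codimension at least two. Also, the phase of maximal genus $n=p/2$ contains no singular points. The map $(e,t_p)\mapsto t_pQ_D$ is an analytic diffeomorphism of $\{e_1<\dots<e_p\}\times(0,\infty)$ onto that phase.

\section{Applications}

\subsection{Quadratic and quartic potentials}

For $p=2$, (\ref{sum}) leaves only the regular solution with one cut. This is the elliptic solution of \cite{Hoppe,KKN,DV}, which never degenerates for $a>0$.

For $p=4$ there are exactly seven strata.
\begin{itemize}
\item[i)] Codimension 0: the regular solutions with one cut, and those with two cuts.
\item[ii)] Codimension 1: one cut, with a double zero inside it, or in the left gap, or in the right gap.
\item[iii)] Codimension 2: one cut, with $\rho\sim r^{5/2}$ at the left or at the right endpoint.
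\end{itemize}
In particular a stable quartic solution never has three cuts or two singular points, and one with two cuts is always regular.

\subsection{The free energy determines the potential}

Let $V_1$ and $V_2$ be even potentials with positive leading coefficients and possibly different degrees. Suppose that on some interval of $a$ their stable solutions are regular, have one cut, and have the same ${\cal F}_0''(a)$. We show that $V_1=V_2$.

By uniqueness the cuts are symmetric. Since $V+K*\rho=-t_0$ on the cut, we have ${\cal F}_0'=t_0$ and ${\cal F}_0''=1/\kappa_0$. By (\ref{pos}), $\kappa_0$ is the minimum of $2\int\rho+\iint K\rho\rho$ over signed densities on the cut, and it is attained only at $\rho[1]$. As $\rho[1]$ has no zeros, $\kappa_0$ strictly decreases when the cut is enlarged. So both solutions have the same cut for each $a$.

They also have the same $dt_0/da$, so the difference $Q=Q_1-Q_2$ of the two polynomials $V+t_0$ does not depend on $a$. It satisfies $b_j[Q]=0$ for all $a$ in the interval, and $de_j/da\ne0$ by (\ref{flow}). If $b_{j,k}[Q]$ vanishes identically in $a$, then so does $b_{j,k+1}[Q]$, by (\ref{stat}). Hence $\psi[Q]$ has a zero of infinite multiplicity, and (\ref{fund}) forces $Q=0$. This proves (IV).

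The differentials of \cite{AM} which share one ${\cal F}_0(a)$ are obtained by reparameterizing the curve in a $\tau$-dependent way. By (IV) they cannot be the regular stable one-cut solutions of different even potentials with constant couplings. If they are read in that way, the couplings must depend on $a$.

\section{Conclusions}

We have extended the Whitham deformation of the $N=1^*$ theory from one elliptic modulus to real curves of any genus, and from a formal series to a solution defined for all stable couplings. The degenerations of this solution are exactly those allowed by $n+\sum k_i\le p/2$. The same inequality (\ref{fund}) gives the hyperbolicity of the flows, the genus bound for arbitrary real filling fractions, and the uniqueness of the potential for a given one-cut free energy.

The proof rests on the maximum principle, so it is restricted to real couplings and real cuts. It says nothing about the gauge theory vacua in which cuts are stacked in the imaginary direction, where (\ref{genus}) can fail \cite{Hol}. We have also not computed the critical exponents of ${\cal F}_0$ on the singular strata. It would be interesting to find a counterpart of the layered medium (\ref{w}) for the Leigh-Strassler deformation.

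\appendix

\section{The linear problem}

On each cut write $x=c_\alpha+\varrho_\alpha\xi$ with $-1\le\xi\le1$, so that $\rho\,dx=h_\alpha\,d\xi/\sqrt{1-\xi^2}$. Expand $h_\alpha=\sum_kh_{\alpha k}T_k(\xi)$ in Chebyshev polynomials. We have
\begin{equation}
-2\int_{-1}^1\log|\xi-\xi'|\,\frac{T_k(\xi')\,d\xi'}{\sqrt{1-\xi'^2}}=\begin{cases}2\pi\log2,&k=0,\\ (2\pi/k)\,T_k(\xi),&k\ge1.\end{cases}
\end{equation}
For $R>1$ this operator is an isomorphism from the Banach space with norm $\sum|h_{\alpha k}|R^k$ onto the one with norm $\sum(1+k)|h_{\alpha k}|R^k$.

The remaining part of $K$ consists of $-2\log\varrho_\alpha$, of $\log(1+(x-x')^2)$, and of $-\log(x-x')^2$ between different cuts. It is holomorphic for $\xi,\xi'$ near $[-1,1]$ and $e$ near a given real point. For $R$ close to $1$ it maps boundedly into the space with a larger $R$. It thus defines a compact operator, analytic in $e$.

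The operator in (\ref{lin}) is therefore Fredholm of index zero. It is injective by (\ref{pos}), so it is invertible, and its inverse is analytic in $e$. This gives the existence and the analyticity of $\rho[f]$. Uniqueness among all admissible densities follows again from (\ref{pos}).

To prove (\ref{stat}), write $\rho[f]=g(x,e)\,r^{-1/2}$ near $e_j$, with $g$ analytic. Pair this with a test function, take $r$ as the integration variable, and differentiate with respect to $e_j$. If $g$ vanishes at $r=0$, an integration by parts leaves no boundary term. The derivative in the sense of distributions is then the function
\[
(\p_{e_j}g)\,r^{-1/2}-\tfrac12\eps_j\,g\,r^{-3/2},
\]
which is $O(r^{-1/2})$. So $\p_{e_j}\rho[f]$ is admissible. Differentiating (\ref{lin}) gives $K*\p_{e_j}\rho[f]=0$ inside the cuts, and on $E$ by continuity. Hence $\p_{e_j}\rho[f]=0$. Inserting the expansions (\ref{edge}) gives the second formula of (\ref{stat}).

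\section{The minimum of the action}

We use one published result \cite{DKM,KM}. Let $W$ be real analytic on $\R$, with $W(x)/\log(1+x^2)\to\infty$. Then the positive measure of given mass which minimizes
\begin{equation}
\int W\rho-\iint\log|x-x'|\,\rho(x)\rho(x') \label{log}
\end{equation}
is supported on finitely many compact intervals. On each interval $[e,e']$ its density is $\sqrt{(x-e)(e'-x)}$ times a real analytic function. The function $W-2\log|\cdot|*\rho$ equals a constant on the support and is not smaller elsewhere.

Since $K\ge0$ and $V\to+\infty$, the functional $I$ is lower semicontinuous, and its sublevel sets at mass $a$ are tight. So a minimum $\rho$ exists, and it is unique by (\ref{pos}). The first variation gives $V+K*\rho=-t_0$ almost everywhere with respect to $\rho$, for some constant $t_0$. Hence $V\le-t_0$ on the support, which is compact, and $\min Q<0$.

Take $W=V+\log(1+x^2)*\rho$, which is real analytic. The functional (\ref{log}) is convex on compactly supported measures of mass $a$ and finite energy, and at $\rho$ it has the same first variation as $I$. So $\rho$ minimizes it. The result quoted above shows that $\rho=\rho[Q]$ and that (\ref{sign}) holds.

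Conversely let $\rho=\rho[Q]$ satisfy (\ref{sign}), and put $J[\rho]=I[\rho]+t_0\int\rho$. For any other positive measure $\tilde\rho$ of finite action and of any mass,
\begin{equation}
J[\tilde\rho]-J[\rho]=\int\varphi\,\tilde\rho+\frac12\iint K\,(\tilde\rho-\rho)(\tilde\rho-\rho)>0.
\end{equation}
So $\rho$ is the stable solution, and $Q$ determines it. Adding these inequalities for two different stable solutions with the same $V$ gives $(t_0-\tilde t_0)(a-\tilde a)<0$.

Finally, every $t_0$ with $\min Q<0$ occurs. On the compact set where $Q\le1$ the kernel $K(x-x')$ has a positive lower bound. This bounds the mass of a minimizing sequence for $J$, and $J$ has a minimum over all positive measures. The minimum is negative, so it is attained at a non-zero measure. That measure is a stable solution, and varying its mass shows that its multiplier is $t_0$. Thus $a\mapsto-t_0$ is an increasing bijection from $(0,\infty)$ onto $(\min V,\infty)$, and it is therefore continuous.

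\section{Consistency check}

For cuts of small total extent $K(x)$ reduces to $-2\log|x|$, and we can compare with the one-matrix model. Take one cut with centre $c$ and half-width $\varrho\ll1$. To leading order
\[
\rho[1]=\frac{-1}{2\pi\log(2/\varrho)\sqrt{\varrho^2-(x-c)^2}},\qquad \rho[x-c]=\frac{-(x-c)}{2\pi\sqrt{\varrho^2-(x-c)^2}}.
\]
Then (\ref{v}) gives $v_1^j=c+\eps_j\varrho\log(2/\varrho)$. Direct differentiation and the formula (\ref{gnl}) both give $\p v_1^j/\p e_j=\frac12\log(2/\varrho)$, in agreement with (\ref{hyp}).

In the one-matrix model $\varphi'(x)^2$ is a polynomial of degree $2p-2$. It vanishes to order $4k+1$ at an endpoint, $4k$ at a singular point inside a cut, and $4k-2$ at a singular point in a gap. If there are $\nu'$ points of the last kind, Rolle's theorem supplies $n-1+\nu'$ further double zeros. Adding up gives $4n-2+4\sum k_i\le2p-2$, which is (\ref{sum}). So the bound known in this limit holds unchanged for cuts of any size.

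\end{document}
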